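\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uG}{\underline{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\wh}{\widehat}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\RuHom}{R\underline{Hom}}
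\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\sign}{Sign}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Duality on real schemes without excellence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Xie proved that the Gersten complex on the real scheme of an excellent scheme is a dualizing object, and that it commutes with $f^!$ for quasi-projective morphisms. We study both statements on arbitrary noetherian schemes. The compatibility with $f^!$ holds for every separated morphism of finite type. Biduality can fail: there is a regular local ring of dimension two whose real spectrum has no dualizing object. We show that the Gersten complex defines an anti-equivalence of the constructible derived category if and only if the scheme satisfies a real analogue of excellence. Over a henselian local ring with real closed residue field, biduality is equivalent to the acyclicity of the real formal fibres, and we determine all dualizing objects.
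\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A duality theorem for sheaves on schemes usually has two parts: a dualizing object exists, and the functor $f^!$ preserves dualizing objects. The hypotheses depend on the kind of sheaves.
\begin{itemize}
\item For coherent sheaves one needs a dualizing complex (\cite{Har}). Many schemes that are not excellent have one, since every regular scheme of finite dimension does.
\item For torsion \'etale sheaves, Gabber's theorem is proved on excellent schemes with a dimension function (\cite[XVII]{ILO}).
\end{itemize}

Jin and Xie \cite{JX} relate the first theory to sheaves on the real scheme $X_r$. From a dualizing complex $K$ on $X$ they build a Gersten complex $\uG(X_r,K)$, which generalizes Scheiderer's resolution of the constant sheaf on a regular scheme (\cite{Sch95}). Its cohomology is the Borel--Moore counterpart of the groups studied in \cite{Jac} and \cite{HWXZ}. Their main theorem (\cite[\S3]{JX}) makes three assertions about \emph{excellent} schemes:
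\begin{itemize}
\item[(G1)] if $X$ is regular and $L$ is a line bundle, then $\uG(X_r,L)$ resolves $\Z(L)$;
\item[(G2)] $\uG(X_r,f^!K)\simeq f_r^!\uG(Y_r,K)$ for every quasi-projective morphism $f:X\to Y$;
\item[(G3)] $\uG(X_r,K)$ is a dualizing object of $D(X_r)$.
\end{itemize}
The input of the construction is only a dualizing complex, so one may ask:
\begin{center}
On which schemes does coherent duality induce a duality on the real scheme?
\end{center}

For (G1), excellence is essentially known to be superfluous. Absolute purity holds on all regular schemes (\cite[\S6.1]{JX}), and the corresponding Gersten conjecture for $\W[\frac12]$ is \cite[Corollary E.4]{DFJK}. For singular schemes, the results we know of keep a hypothesis of this kind. Jin's finiteness theorem \cite{Jin} concerns quasi-excellent schemes, and the Rost--Schmid complexes of D\'eglise, Feld and Jin \cite{DFJ} are defined over excellent bases. Real spectra of general rings are known to have pathologies, such as constructible sets with non-constructible closure (\cite{Gam}).

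We prove (G2) for all separated morphisms of finite type, with no excellence assumption. We show that (G3) is false in general, even for regular schemes, and we find the condition which replaces excellence. Like quasi-excellence, it combines a condition on formal fibres with a condition on closed subschemes. It is strictly weaker than excellence, and it is necessary as well as sufficient for (G3) to hold on $X$ and on all its closed subschemes.

The proof of (G3) in \cite{JX} rests on resolution of singularities, which is not available here. We compare a local ring with its completion instead. The map between their real spectra need not be surjective, in contrast with the excellent case (see \cite{Rui}). It nevertheless preserves cohomology with support in the closed point. This is a real version of the Fujiwara--Gabber theorem \cite{Fuj}, and it has an elementary proof. The main step is then to descend duality from the completion, using a dense set of orderings at which the comparison is exact.

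\section{Conventions and preliminaries}

\subsection{On schemes and sheaves}

\subsubsection{}
Schemes are noetherian of finite Krull dimension. The space $X_r$ depends only on $X\times_\Z\QQ$, so we assume that all schemes are $\QQ$-schemes. For a general scheme, every notion below is by definition that of $X\times_\Z\QQ$.

\subsubsection{}
We work with sheaves of abelian groups and with bounded below complexes. For a locally closed subset $V$, we write $\Z_V$ for the constant sheaf extended by zero. On spectral spaces, cohomology commutes with filtered colimits of sheaves and with cofiltered limits of spaces, and it vanishes above the Krull dimension (\cite{Sch92}, \cite{Sch94}).

A complex on a finite-dimensional spectral space is \textbf{constructible} if it is bounded and its cohomology sheaves are constant, with finitely generated stalks, on the members of a finite partition into constructible sets. These complexes form the thick subcategory $D_c$ generated by the $\Z_V$ with $V$ quasi-compact open. On $X_r$ they are the constructible objects of \cite{JX}; see \cite[\S2]{Jin}.

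\begin{lemma}\label{lm:descons}
Let $g:S'\to S$ be a surjective spectral map of finite-dimensional spectral spaces. If $g^*F$ is constructible, then so is $F$.
\end{lemma}
\begin{proof}
The complex $F$ is bounded, so we may assume that it is a sheaf. For $\alpha\in S$ the group $M=F_\alpha$ is finitely generated. Hence on a quasi-compact open neighbourhood $V$ of $\alpha$ there is a map $M_V\to F|_V$ which is bijective at $\alpha$. The set where it is bijective has constructible preimage in $S'$. This set is then constructible, because $g$ is a surjection of compact Hausdorff spaces for the constructible topologies. Finitely many such sets cover $S$.
\end{proof}

\subsection{On dualizing complexes}

\subsubsection{}\label{num:mu}
Let $K$ be a dualizing complex on $X$ and let $x\in X$. The group $\Ext^p_{\Oo_{X,x}}(k(x),K_x)$ is non-zero for exactly one $p=\mu_K(x)$. It is then a line over $k(x)$, denoted by $K_{k(x)}$. We use the following standard facts (see \cite[V, VI]{Har}).
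\begin{enumerate}
\item If $f:X'\to X$ is separated of finite type, then $f^!K$ is dualizing. For $x=f(x')$ we have $\mu_{f^!K}(x')=\mu_K(x)-\operatorname{trdeg}(k(x')/k(x))$.
\item If $g:X'\to X$ is flat with Gorenstein fibres, then $g^*K$ is dualizing. For $x=g(x')$ we have $\mu_{g^*K}(x')=\mu_K(x)+\dim\Oo_{X'_x,x'}$.
\item The local rings of $X$ have Gorenstein formal fibres. Every complete noetherian local ring has a dualizing complex, unique up to shift.
\end{enumerate}

\subsection{On real schemes}

\subsubsection{}
Our references are \cite{BCR} and \cite{Sch94}. The space $X_r$ is spectral of finite dimension. Its fibre $x_r=\Sper k(x)$ over $x\in X$ is a Boolean space, with inclusion $i_x:x_r\to X_r$. \'Etale morphisms induce local homeomorphisms, and $F\mapsto(U\mapsto\Gamma(U_r,F))$ identifies sheaves on $X_r$ with sheaves on the real \'etale site of $X$. For a line bundle $L$, the sheaf $\Z(L)$ is the twist of $\Z$ by the signs of the transition functions of $L$. Its sections over a subset $V$ are denoted by $C(V,\Z(L))$.

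\subsubsection{}\label{num:six}
The categories $D(X_r)$ have the six functors (\cite{Bac}, \cite[\S6.1]{JX}). We use proper base change and the following three facts.
\begin{enumerate}
\item For $f$ smooth of relative dimension $d$, we have $f_r^!\simeq f_r^*(-)\otimes\Z(\det T_f)[d]$ (\cite[\S6.1]{JX}).
\item For a closed immersion $i$ of codimension $d$ between regular schemes, with normal bundle $N$, we have $i_r^!\Z\simeq\Z(\det N^{-1})[-d]$ (\emph{loc. cit.}; excellence is not assumed).
\item On excellent schemes, $f_r^!$ preserves constructibility (\cite[\S2]{Jin}).
\end{enumerate}

\subsubsection{}\label{num:costalk}
A noetherian local ring is \textbf{strictly real} if it is henselian with real closed residue field. A point $\xi\in x_r$ has a strict real localization $\Oo_\xi$. This is a strictly real ring, ind-\'etale over $\Oo_{X,x}$, and $\Sper\Oo_\xi$ is the space $\Gen(\xi)$ of generizations of $\xi$. For $F$ constructible, $\RuHom(F,-)$ commutes with restriction to $\Gen(\xi)$ and to $\Sper\Oo_{X,x}$, as one sees from the case $F=\Z_V$.

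The \textbf{costalk} $i_x^!F\in D(x_r)$ is obtained by restricting $F$ to $\Sper\Oo_{X,x}$ and taking cohomology with support in $x_r$. Its stalk at $\xi$ is
\[
R\Gamma_\xi F=\operatorname{fib}\big(F_\xi\to R\Gamma(\Gen(\xi)-\{\xi\},F)\big).
\]
The functors $i_x^!$ are jointly conservative. Indeed, if $F\neq0$, choose $x$ with $i_x^*F\neq0$ and $\dim\Oo_{X,x}$ minimal; then $i_x^!F=i_x^*F$.

\begin{definition}
Let $\omega\in D^b(X_r)$ and put $\DD=\RuHom(-,\omega)$. As in \cite{JX}, $\omega$ \textbf{satisfies biduality} if $F\to\DD\DD F$ is an isomorphism for all constructible $F$, and it is a \textbf{dualizing object} if it is also constructible. We call $\omega$ \textbf{strongly dualizing} if moreover $\DD$ preserves $D_c(X_r)$, so that $\DD$ is an anti-equivalence of this category.
\end{definition}

\begin{lemma}\label{lm:gen}
\begin{enumerate}
\item $D_c(X_r)$ is the thick subcategory generated by the sheaves $\Z_{Z_r}$, for $Z\subset X$ closed and integral.
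\item An object $\omega$ is strongly dualizing if and only if $i_r^!\omega$ is dualizing for every closed immersion $i$. This property is Zariski local, and it is preserved by $i_r^!$ for every immersion $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V\subset X_r$ be quasi-compact open, and let $Z\subset X$ be closed, reduced and non-empty. On some non-empty open $U\subset Z$, the set $V\cap U_r$ is defined by sign conditions on units, so it is open and closed in $U_r$. Thus $\Z_{V\cap U_r}$ is a summand of $\Z_{U_r}=\ker(\Z_{Z_r}\to\Z_{(Z-U)_r})$. By noetherian induction, the $\Z_{Z_r}$ with $Z$ closed generate $D_c(X_r)$. The Mayer--Vietoris sequence reduces to integral $Z$. Part (2) follows from (1) and the formula $\DD i_{r*}F=i_{r*}\RuHom(F,i_r^!\omega)$.
\end{proof}

\section{Main results of the paper}
\setcounter{subsubsection}{0}

Let $K$ be a dualizing complex on $X$. In Section~\ref{sec:gersten} we define a complex $\uG(X_r,K)$ with terms
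\[
\uG^p(X_r,K)=\bigoplus_{\mu_K(x)=p}i_{x*}\Z(K_{k(x)}),
\]
which for excellent $X$ is the complex of \cite{JX}. The first result is proved in Sections~\ref{sec:regular} and~\ref{sec:funct}.

\begin{theorem}\label{th:A}
\begin{enumerate}
\item If $X$ is regular and $L$ is a line bundle, then $\Z(L)\simeq\uG(X_r,L)$ canonically.
\item For every separated morphism of finite type $f:X\to Y$ and every dualizing complex $K$ on $Y$, there is a canonical isomorphism
\[
\gamma_f:\uG(X_r,f^!K)\simeq f_r^!\uG(Y_r,K).
\]
These isomorphisms satisfy $\gamma_{g\circ f}=f_r^!(\gamma_g)\circ\gamma_f$.
\end{enumerate}
\end{theorem}

To state the criterion for duality we need two definitions. A Gorenstein scheme $\Phi$ has a fundamental class $[\Phi]:\Z\to\uG(\Phi_r,\Oo_\Phi)$, see~\ref{num:fund}. For a point $z$ in the set $\Phi^{(p)}$ of points of codimension $p$, put $L_z=\Ext^p(k(z),\Oo_{\Phi,z})$.

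\begin{definition}\label{def:acyclic}
Let $A$ be a strictly real ring with a dualizing complex. For $y\in\Spec A$ and $\alpha\in y_r$, let $\Phi=\Spec(\wh A\otimes_Ak(y))$, and let $\Phi_\alpha\subset\Phi_r$ be the set of points over $\alpha$. We say that $A$ has \textbf{acyclic real formal fibres} if for all $y$ and $\alpha$ the augmented Gersten complex
\begin{equation}\label{eq:acyclic}
0\to\Z\xrightarrow{[\Phi]}\bigoplus_{z\in\Phi^{(0)}}C(z_r\cap\Phi_\alpha,\Z(L_z))\to\bigoplus_{z\in\Phi^{(1)}}C(z_r\cap\Phi_\alpha,\Z(L_z))\to\cdots
\end{equation}
is exact.
\end{definition}

\begin{definition}\label{def:rexc}
A scheme $X$ with a dualizing complex is \textbf{real excellent} if:
\begin{itemize}
\item[(E1)] for every $\xi\in X_r$, the ring $\Oo_\xi$ has acyclic real formal fibres;
\item[(E2)] every integral closed subscheme has a dense open subscheme $U$ such that $U_r$ is a cohomology manifold, that is, $R\Gamma_\xi\Z_{U_r}\simeq\Z[-\dim\Oo_{U,x}]$ for all $x\in U$ and $\xi\in x_r$;
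\item[(E3)] for every integral closed subscheme $Z$ and every open immersion $j:U\to Z$, the complex $Rj_{r*}\Z$ is constructible.
\end{itemize}
\end{definition}

These conditions do not involve the choice of a dualizing complex. Condition (E1) replaces the regularity of formal fibres, while (E2) and (E3) replace the openness of regular loci.

\begin{theorem}\label{th:B}
Let $K$ be a dualizing complex on $X$. The following are equivalent:
\begin{enumerate}
\item $\uG(Z_r,i^!K)$ is a dualizing object for every closed immersion $i:Z\to X$;
\item $\uG(X_r,K)$ is strongly dualizing;
\item $X$ is real excellent.
\end{enumerate}
\end{theorem}

Over a strictly real ring $A$ only the formal fibres matter, and biduality alone implies all the other properties. We can also decide whether any dualizing object exists, without assuming that $A$ has a dualizing complex. Let $c:\Sper\wh A\to\Sper A$ be the canonical map, let $\wh K$ be a dualizing complex on $\wh A$, and put
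\[
\omega_A=Rc_*\uG(\Sper\wh A,\wh K).
\]

\begin{theorem}\label{th:C}
Let $A$ be a strictly real ring.
\begin{enumerate}
\item $D(\Sper A)$ has a dualizing object if and only if all costalks $i_y^!\omega_A$ are locally shifts of $\Z$. In this case $c$ is surjective, every dualizing object is a shift of $\omega_A$, and $f_r^!\omega_A$ is strongly dualizing for every separated morphism of finite type $f:X\to\Spec A$.
\item Let $K$ be a dualizing complex on $A$. The following are equivalent:
\begin{enumerate}
\item $\uG(\Sper A,K)$ satisfies biduality;
\item $A$ has acyclic real formal fibres;
\item $\uG(X_r,f^!K)$ is strongly dualizing for every separated morphism of finite type $f:X\to\Spec A$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorems~\ref{th:B} and~\ref{th:C} are proved in Section~\ref{sec:bidual}, after a study of completions in Section~\ref{sec:compl}. The examples of Section~\ref{sec:appl} show that real excellence is a genuine restriction, and that it is strictly weaker than excellence.

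\begin{theorem}\label{th:D}
\begin{enumerate}
\item There are strictly real regular local rings $A_n$, $n\geq2$, of dimension two, none of them excellent, with the following properties. For $n$ odd, $\Spec A_n$ is real excellent. For $n$ even, $D(\Sper A_n)$ has no dualizing object.
\item There is an integral Gorenstein scheme $X$ of dimension one, with excellent local rings, such that $\uG(X_r,\Oo_X)$ is not constructible and does not satisfy biduality.
\end{enumerate}
\end{theorem}

Both dimensions are minimal, since artinian schemes and regular $\QQ$-schemes of dimension one are excellent. We leave one point open: we do not know whether a dualizing object on a general scheme is always strongly dualizing. By Theorem~\ref{th:C} this is so on the spectrum of a strictly real ring.

\section{The Gersten complex of a noetherian scheme}\label{sec:gersten}

The explicit differential of \cite{JX} passes through normalizations of one-dimensional local domains, which need not be finite in our setting. We therefore take their comparison with the Gersten--Witt complex as the definition.

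\subsection{The Gersten--Witt complex and the signature}

\subsubsection{}\label{num:GW}
Filter the bounded derived category of coherent sheaves on $X$ by the subcategories of complexes supported in $\{\mu_K\geq p\}$. The long exact sequences of Witt groups and d\'evissage give the Gersten--Witt complex $(C(X,K),\partial_\W)$, with
\[
C^p(X,K)=\bigoplus_{\mu_K(x)=p}\W(k(x),K_{k(x)}).
\]
Its differential maps $\I^j$ into $\I^{j-1}$, where $\I$ is the fundamental ideal. Both facts are due to Gille, for any scheme with a dualizing complex on which $2$ is invertible (\cite{Gil}; see also \cite[\S4.1, \S4.3]{JX}).

By construction, $C(X,K)$ is functorial for duality preserving exact functors which respect the filtrations. By \cite{CH} and~\ref{num:mu}, this applies to $g^*$ for $g$ flat with Gorenstein fibres, and to $Rf_*$ for $f$ proper. The resulting maps are compatible with composition and flat base change (\cite[\S5]{CH}). Schemes are separated in \cite{CH}; this is harmless, since we only construct morphisms of sheaves and may work over affine bases.

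\subsubsection{}
For a line $H$ over a field $k$, the kernel of $\sign:\W(k,H)\to C(\Sper k,\Z(H))$ is $2$-primary torsion, by Pfister's theorem. The form $\bigotimes_{l=1}^j\langle1,a_l\rangle$ has signature $2^j$ on $\{a_1>0,\dots,a_j>0\}$ and $0$ elsewhere. So every section $s$ satisfies $2^js=\sign(\varphi)$ for some $j$ and some $\varphi\in\I^j(k,H)$. Hence the signature identifies $C^p(X,K)[\frac12]$ with $\Gamma(X_r,\uG^p(X_r,K))[\frac12]$. Since $\partial_\W\varphi\in\I^{j-1}$, the map $2\partial_\W$ preserves the integral sections. The same holds on every \'etale $X$-scheme, compatibly with \'etale pullback.

\begin{definition}
The \textbf{Gersten complex} $\uG(X_r,K)$ is the complex of sheaves with terms $\uG^p(X_r,K)$ and with the differential induced by $2\partial_\W$.
\end{definition}

For excellent $X$ this is the complex of Jin and Xie, by \cite[\S4.2, \S5.3]{JX}. Multiplying a form by a unit multiplies its signature by the sign of that unit. Thus $\uG(X_r,K\otimes L[n])\simeq\uG(X_r,K)\otimes\Z(L)[n]$ for a line bundle $L$.

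\subsubsection{}\label{num:type}
Consider a bounded complex $G$ whose terms have the form $\bigoplus_xi_{x*}M_x$, with $M_x$ a sheaf on $x_r$. Sheaves on Boolean spaces are acyclic. So $Rg_{r*}G=g_{r*}G$ for every morphism of schemes $g$, and this complex has the same form. If $i:Z\to X$ is a closed immersion and $x\notin Z$, then $i_{x*}M_x$ is a derived direct image from the complement of $Z_r$, and is killed by $i_r^!$. Therefore $i_r^!G$ is the subcomplex of summands indexed by $Z$, and $i_x^!G$ is the subquotient of summands indexed by $x$.

By d\'evissage (\cite[\S4.4]{JX}), pushforward identifies $C(Z,i^!K)$ with the subcomplex of $C(X,K)$ indexed by $Z$. We obtain
\begin{equation}\label{eq:closed}
\uG(Z_r,i^!K)\simeq i_r^!\uG(X_r,K),\qquad i_x^!\uG(X_r,K)=\Z(K_{k(x)})[-\mu_K(x)].
\end{equation}

\subsection{Fundamental classes}

\subsubsection{}\label{num:fund}
If $\Phi$ is Gorenstein, the form $\langle1\rangle$ on $\Oo_\Phi$ gives a cocycle in $C^0(\Phi,\Oo_\Phi)$. Its signature is the \textbf{fundamental class}
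\[
[\Phi]:\Z\to\uG(\Phi_r,\Oo_\Phi).
\]
At a reduced generic point its component is the constant function $1$. At a non-reduced one, it is the signature of the artinian Gorenstein ring $\Oo_{\Phi,z}$, as in the Eisenbud--Levine--Khimshiashvili formula (\cite{EL}).

\subsubsection{}\label{num:pull}
If $g:X'\to X$ is flat with Gorenstein fibres, then~\ref{num:GW} gives a morphism of complexes
\begin{equation}\label{eq:pull}
\uG(X_r,K)\to g_{r*}\uG(X'_r,g^*K),
\end{equation}
a priori with $2$ inverted. On the summand indexed by $x$ it is $s\mapsto g_r^*(s)\cdot[X'_x]$. Indeed, flat base change reduces this to $X=\Spec k(x)$, where it is clear for forms of rank one, and these generate the Witt group. In particular~\eqref{eq:pull} is defined integrally. The formula also shows that the Gersten complexes of $\Oo_{X,x}$ and $\Oo_\xi$ are restrictions of that of $X$.

\subsection{Regular schemes}\label{sec:regular}

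\begin{proof}[Proof of Theorem~\ref{th:A} (1)]
By twisting, it suffices to show that $[X]$ is an isomorphism. First let $X$ be the spectrum of a discrete valuation ring. Each ordering $\xi$ of the residue field has two proper generizations $\xi_\pm$, and the differential is $s\mapsto\pm(s(\xi_+)-s(\xi_-))$ (\cite[\S5.1]{JX}). The claim follows by looking at stalks.

In general, we show by induction on $p=\dim\Oo_{X,x}$ that $i_x^![X]$ is an isomorphism. This is clear for $p=0$. For $p>0$, replace $X$ by $\Spec\Oo_{X,x}$ and choose a regular closed subscheme $i:Z\to X$ of dimension one. Both $i_r^!\Z$ and $i_r^!\uG(X_r,\Oo_X)$ are isomorphic to $\Z[1-p]$: the first by~\ref{num:six}~(2), the second by~\eqref{eq:closed} and the case just treated. So $i_r^![X]$ is multiplication by a locally constant function on $Z_r$. By induction, this function is $\pm1$ over the generic point of $Z$. Every point of $Z_r$ has a generization there, so the function is $\pm1$ everywhere.
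\end{proof}

\section{Functoriality of the Gersten complex}\label{sec:funct}

In \cite{JX} the map $\gamma_f$ is assembled from closed immersions and smooth morphisms. We obtain it from a trace map, so that no embedding is needed.

\subsection{Proper morphisms}

\subsubsection{}\label{num:trace}
Let $f:X\to Y$ be proper, and consider the pushforward $C(X,f^!K)\to C(Y,K)$. To compute it on the summand indexed by $x$, we may replace $X$ and $Y$ by the closures of $x$ and of $y=f(x)$. By~\ref{num:mu}~(1), it vanishes unless $k(x)/k(y)$ is finite. In that case, localization at $y$ shows that it is the transfer of this extension.

The signature of a transfer at an ordering $\alpha$ is the sum of the signatures at the extensions of $\alpha$, the twists being identified by the trace (\cite[Chapter 3, Theorem 4.5]{Scha}). So the pushforward preserves integral signatures. Applying it over all affine \'etale $Y$-schemes, we obtain
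\[
\operatorname{tr}_f:Rf_{r*}\uG(X_r,f^!K)=f_{r*}\uG(X_r,f^!K)\to\uG(Y_r,K).
\]
Let $\gamma_f$ be its adjoint. These maps are compatible with composition and with restriction to open subschemes of $Y$. For a closed immersion, $\gamma_f$ is the isomorphism~\eqref{eq:closed}.

\subsection{General case}

\subsubsection{}
For an open immersion $j$, let $\gamma_j$ be the identity. For $f$ separated of finite type, choose a compactification $f=p\circ j$ and put $\gamma_f=j_r^*(\gamma_p)$. The pseudofunctors $f^!$ and $f_r^!$ are glued from proper morphisms and open immersions by Deligne's procedure (see \cite[\S4.8]{Lip}), and the same procedure applies to $\gamma$.

Namely, suppose that $p\circ j'=j\circ p'$, with $p,p'$ proper and $j,j'$ open immersions. The two factorizations give the same map $\gamma$. For a cartesian square this is the compatibility of $\operatorname{tr}_p$ with restriction. A general square differs from a cartesian one by an open and closed immersion, for which our two definitions agree. Any two compactifications are dominated by a third, so the case $p'=\mathrm{id}$ shows that $\gamma_f$ is well defined. Finally, to compose $p_1\circ j_1$ with $p_2\circ j_2$, compactify $j_2\circ p_1$ and apply the same observation. This gives $\gamma_{g\circ f}=f_r^!(\gamma_g)\circ\gamma_f$.

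\begin{proof}[Proof of Theorem~\ref{th:A} (2)]
By~\ref{num:costalk}, it remains to show that $i_x^!\gamma_f$ is an isomorphism for all $x\in X$. By~\eqref{eq:closed} and the composition formula, we may replace $X$ and $Y$ by the closures of $x$ and of $y=f(x)$. We must then show that $\gamma_f$ is an isomorphism over the generic point $x$, and we are free to shrink $X$ and $Y$.

In characteristic zero, a dense open subscheme of $X$ is finite \'etale over a dense open subscheme of some $\mathbb{A}^d_Y$. By~\ref{num:six}~(1), for $g$ smooth and dominant, $g_r^!$ preserves the maps which are isomorphisms over the generic point. Thus two cases remain.

If $f$ is finite \'etale, then $f_r$ is a finite covering. So $f_r^!=f_r^*$, and the counit is the sum over the fibres. The formula for the transfer in~\ref{num:trace} shows that $\gamma_f$ is an isomorphism at every point of $x_r$.

Let $f$ be the projection $\mathbb{A}^1_Y\to Y$, with zero section $s$. On $(\mathbb{A}^1_{k(y)})_r$, the source and the target of $\gamma_f$ are both isomorphic to $\Z[1-\mu_K(y)]$, by Theorem~\ref{th:A}~(1) and~\ref{num:six}~(1). There $\gamma_f$ is multiplication by a locally constant function $\nu$. Since $\gamma_s$ and $\gamma_{f\circ s}$ are isomorphisms, so is $s_r^!\gamma_f$. Hence $\nu=\pm1$ along the zero section. The fibres of $(\mathbb{A}^1_{k(y)})_r\to y_r$ are real spectra of affine lines over real closed fields, which are connected. Therefore $\nu=\pm1$ everywhere.
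\end{proof}

\section{Real spectra and completion}\label{sec:compl}

In this section $(A,\mm)$ is a strictly real ring, $S=\Sper A$ and $\wh S=\Sper\wh A$. We write $\xi$ for the closed point of either space. We fix generators $x_1,\dots,x_s$ of $\mm$ and put $q=\sum x_l^2$, so that $S-\{\xi\}=\Sper A[1/q]$.

\subsection{Adic points}

\subsubsection{}
Let $T=(T_1,\dots,T_N)$ be variables, $N\geq0$, and denote again by $c$ the map $\Sper\wh A[T]\to\Sper A[T]$. The \textbf{box} is the open subset of either space on which $|T_l|<2$ for all $l$.

For $b$ in the maximal ideal of $A$ or $\wh A$, the elements $1\pm b$ are squares of units. Applying this to integer multiples of $b$, we see that $|b|<\varepsilon$ everywhere, for all rational $\varepsilon>0$. A monomial of degree $2n$ in the $x_l$ is bounded by $q^n$. Hence on the box, for $n\geq1$,
\begin{equation}\label{eq:bound}
|b|<\varepsilon\quad\text{for }b\in\mm\wh A[T],\qquad |b|\leq q^n/4\quad\text{for }b\in\mm^{2n+1}\wh A[T].
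\end{equation}
The same bounds hold over $A$.

\begin{definition}
A point $\beta$ in the box of $\Sper\wh A[T]$ is \textbf{adic} if for every $f\in\wh A[T]$ with $f(\beta)>0$ there is $n\geq1$ such that $f(\beta)>q(\beta)^n$.
\end{definition}

For example, every point of the box at which $q$ vanishes is adic.

\begin{lemma}\label{lm:adic}
If $\beta$ is adic, then the sets $c^{-1}(V)$, for $V$ an open neighbourhood of $c(\beta)$, form a neighbourhood basis of $\beta$. Consequently the counit $c^*Rc_*H\to H$ is an isomorphism at $\beta$, for every complex $H$.
\end{lemma}
\begin{proof}
Suppose that $f(\beta)>q(\beta)^n$. Choose $a\in A[T]$ with $f-a\in\mm^{2n+1}\wh A[T]$, and let $V$ be the part of the box where $a>q^n/2$. By~\eqref{eq:bound}, $c(\beta)\in V$, and $f>q^n/4\geq0$ on $c^{-1}(V)$. The sets $\{f>0\}$ form a subbasis of the topology, so the lemma follows.
\end{proof}

\begin{lemma}\label{lm:lift}
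Every closed point $\alpha$ of $S-\{\xi\}$ is the image of an adic point of $\wh S$.
\end{lemma}
\begin{proof}
We compute in the real closed field of $\alpha$, where $q>0$. Let
\[
\pp=\{a\in A : |a|\leq q^n\text{ for all }n\geq1\}.
\]
Since $|bq|<1$ for all $b\in A$, this is an ideal. It is prime and convex, and it does not contain $q$. It is therefore the support of a specialization of $\alpha$ in $S-\{\xi\}$. As $\alpha$ is closed, $\pp$ is the support of $\alpha$.

Since $q$ is smaller than every positive rational number, the formula
\[
v(a)=\sup\{r\in\QQ:|a|\leq q^r\}
\]
defines a real valuation on the fraction field $k$ of $A/\pp$. We have $v\geq0$ on $A$, because $|a^jq|<1$ for all $j$, and $v\geq\frac12$ on $\mm$. So $A\to k$ extends by continuity to a map from $\wh A$ to the completion $\wh k$. Moreover $v(b)>v(a)$ implies $|b|<|a|$. Thus the signs in a Cauchy sequence with non-zero limit are eventually constant, and the ordering extends to $\wh k$ with the same property. The resulting point of $\wh S$ lies over $\alpha$. It is adic, since a positive element $f$ exceeds $q^n$ as soon as $n>v(f)$.
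\end{proof}

\begin{lemma}\label{lm:dense}
For every $z\in\Spec\wh A[T]$, the adic points are dense in the intersection of $z_r$ with the box.
\end{lemma}
\begin{proof}
We may assume that $q\neq0$ in $k(z)$. Let $\beta_0\in z_r$ lie in the box. Let $f_1,\dots,f_m\in\wh A[T]$ be positive at $\beta_0$, and include the functions $4-T_l^2$ among them. We look for an adic point of $z_r$ at which all the $f_j$ are positive.

The closure $Z$ of $z$ is excellent. By \cite{Hir}, there is a proper birational morphism $Z'\to Z$ such that $Z'$ is regular and the zero locus of $f_1\cdots f_m$ has strict normal crossings. Let $O$ be the convex hull of the image of $\wh A[T]$ in $(k(z),\beta_0)$. It is a valuation ring with ordered residue field, and $q$ lies in its maximal ideal by~\eqref{eq:bound}. Let $w\in Z'$ be its centre. Then $q\in\mm_w$, and $k(w)$ is ordered in such a way that a unit of $\Oo_{Z',w}$ has at $\beta_0$ the sign of its residue class. Choose regular parameters $u_1,\dots,u_e$ at $w$ such that every $f_j$ is a unit times a monomial. Here $e\geq1$, since $0\neq q\in\mm_w$.

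Let $v$ be the $\mm_w$-adic order. It is a discrete valuation of $k(z)$, and its residue field is the rational function field $k(w)(u_2/u_1,\dots,u_e/u_1)$. Extend the ordering of $k(w)$ to this field, giving each $u_l/u_1$ its sign at $\beta_0$. By the Baer--Krull theorem, this ordering lifts to an ordering $\beta$ of $k(z)$, compatible with $v$, for which $u_1$ has the same sign as at $\beta_0$. All the $f_j$ are then positive at $\beta$. Since $v(q)>0$, a positive element $f$ exceeds $q^n$ for $n>v(f)$. Thus $\beta$ is adic.
\end{proof}

\subsection{Cohomology with support}

\begin{theorem}\label{th:formal}
For every $F\in D^+(S)$, the map $R\Gamma_\xi F\to R\Gamma_\xi c^*F$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $E$ be the cone of $F\to Rc_*c^*F$. Since $c^{-1}(\xi)=\{\xi\}$, we must show that $R\Gamma_\xi E=0$. By Lemma~\ref{lm:adic}, the stalk of $E$ vanishes at the image of every adic point. So it vanishes at $\xi$ and, by Lemma~\ref{lm:lift}, on the set $M$ of closed points of $S-\{\xi\}$.

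In the real spectrum of a ring every point has a unique closed specialization, and the resulting retraction $\rho:S-\{\xi\}\to M$ is continuous (\cite{CC}). For $V$ open we have $\rho^{-1}(V\cap M)\subset V$. Hence $(R\rho_*E)_\alpha=E_\alpha=0$ for all $\alpha\in M$, and $R\Gamma(S-\{\xi\},E)=0$.
\end{proof}

\begin{corollary}\label{cor:costalk}
For every scheme $X$ and every $x\in X$, the functor $i_x^!$ preserves constructibility. In particular, $R\Gamma_\xi F$ is a perfect complex for all $F\in D_c(X_r)$ and $\xi\in X_r$.
\end{corollary}
\begin{proof}
Let $B=\Oo_{X,x}$, and let $\wh F$ be the pullback of $F$ to $\Sper\wh B$. For $\xi\in x_r$, the strict real localizations of $B$ and $\wh B$ at $\xi$ have the same completion. Applying Theorem~\ref{th:formal} to both, we see that $i_x^!F\to i_x^!\wh F$ is an isomorphism. The target is constructible by~\ref{num:six}~(3).
\end{proof}

\section{Biduality}\label{sec:bidual}

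\subsection{Local duality}

\subsubsection{}\label{num:pairing}
Let $\omega\in D^b(X_r)$ and $\xi\in X_r$, and assume that $R\Gamma_\xi\omega$ is a shift of $\Z$. By~\eqref{eq:closed}, this holds for Gersten complexes. Write $M^\vee=\RHom(M,R\Gamma_\xi\omega)$. The evaluation $\DD F\otimes F\to\omega$ induces maps
\[
\kappa_F:R\Gamma_\xi\DD F\to(F_\xi)^\vee,\qquad\lambda_F:(\DD F)_\xi\to(R\Gamma_\xi F)^\vee.
\]
If $X_r=\Gen(\xi)$, then $\kappa_F$ is an isomorphism for every $F$, by adjunction for the closed point $\xi$. By~\ref{num:costalk}, it is therefore an isomorphism on any $X$ when $F$ is constructible.

We say that $\omega$ \textbf{satisfies local duality at $\xi$} if $\lambda_F$ is an isomorphism for all constructible $F$. This depends only on the restriction of $\omega$ to $\Gen(\xi)$, as one sees by taking $F=\Z_V$.

\begin{lemma}\label{lm:locdual}
\begin{enumerate}
\item Assume that $R\Gamma_\xi\omega$ is a shift of $\Z$ for all $\xi$, and that $\DD$ preserves $D_c(X_r)$. Then $\omega$ satisfies biduality if and only if it satisfies local duality at every point.
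\item Assume that $X_r=\Gen(\xi)$ and that $R\Gamma_\xi\omega$ is a shift of $\Z$. If $\omega$ satisfies biduality, then it satisfies local duality at $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F$ be constructible. The composition
\[
F_\xi\to(\DD\DD F)_\xi\xrightarrow{\lambda_{\DD F}}(R\Gamma_\xi\DD F)^\vee
\]
is the transpose of $\kappa_F$. It is an isomorphism, because $F_\xi$ is perfect. So $F\to\DD\DD F$ is an isomorphism at $\xi$ if and only if $\lambda_{\DD F}$ is one. If biduality holds, every constructible object has the form $\DD F$ with $F$ constructible. This proves both implications.

(2) Let $F$ be constructible and put $M=(\DD F)_\xi$, a bounded complex. Biduality and $\kappa_{\DD F}$ give an isomorphism $R\Gamma_\xi F\to M^\vee$, which is the transpose of $\lambda_F$. By Corollary~\ref{cor:costalk}, $M^\vee$ is perfect. An abelian group $H$ is finitely generated as soon as $\Hom(H,\Z)$ and $\Ext(H,\Z)$ are countable (\cite[Proposition 3F.12]{Hat}). So $M$ is perfect, and $\lambda_F$ is an isomorphism.
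\end{proof}

\subsubsection{}\label{num:exc}
If $X$ is excellent, then $\uG(X_r,K)$ is a dualizing object (\cite[\S8.1]{JX}). This also applies to the closed subschemes of $X$. By Lemma~\ref{lm:gen} and~\eqref{eq:closed}, the complex is strongly dualizing. By Lemma~\ref{lm:locdual}, it satisfies local duality at every point.

\subsection{Formal fibres}

We return to the notation of Section~\ref{sec:compl}, and write $\wh G=\uG(\wh S,\wh K)$, so that $\omega_A=Rc_*\wh G$.

\begin{lemma}\label{lm:omegaA}
The complex $\omega_A$ satisfies local duality at $\xi$. If a morphism $u:\omega\to\omega_A$ in $D^b(S)$ induces an isomorphism on $R\Gamma_\xi$, then $u$ is an isomorphism if and only if $\omega$ satisfies local duality at $\xi$.
\end{lemma}
\begin{proof}
The complex $R\Gamma_\xi\omega_A=R\Gamma_\xi\wh G$ is a shift of $\Z$. On $S$ and $\wh S$, the stalk at $\xi$ is the functor of global sections. For constructible $F$, the map $\lambda_F$ is thus the composition
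\[
\RHom(F,\omega_A)=\RHom(c^*F,\wh G)\simeq(R\Gamma_\xi c^*F)^\vee\simeq(R\Gamma_\xi F)^\vee
\]
of the isomorphisms given by~\ref{num:exc} and Theorem~\ref{th:formal}. By naturality of $\lambda$, local duality for $\omega$ means that $\RHom(F,u)$ is an isomorphism for all constructible $F$. Taking $F=\Z_V$, we see that this means that $u$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:fibres}
Let $K$ be a dualizing complex on $A$ and take $\wh K=K\otimes_A\wh A$. The following are equivalent:
\begin{enumerate}
\item $\uG(S,K)$ satisfies local duality at $\xi$;
\item the map $u:\uG(S,K)\to\omega_A$ of~\eqref{eq:pull} is an isomorphism;
\item $A$ has acyclic real formal fibres.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y\in\Spec A$ have formal fibre $\Phi$, and let $c_y:\Phi_r\to y_r$ be the projection. Choose a basis of $K_{k(y)}$. By~\ref{num:type} and~\ref{num:pull}, the map $i_y^!u$ is, up to the shift $[-\mu_K(y)]$, the map
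\[
\Z\xrightarrow{[\Phi]}c_{y*}\uG(\Phi_r,\Oo_\Phi).
\]
Its stalk at $\alpha$ is the augmentation in~\eqref{eq:acyclic}. Costalks are jointly conservative, so (2) and (3) are equivalent. If $y$ is the closed point, then $\Phi=\Spec k(y)$. Hence $R\Gamma_\xi u$ is always an isomorphism, and (1) and (2) are equivalent by Lemma~\ref{lm:omegaA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Conditions (1) and (2) are equivalent by Lemma~\ref{lm:gen} and~\eqref{eq:closed}. By Proposition~\ref{prop:fibres}, condition (E1) says that $\uG(X_r,K)$ satisfies local duality at every point. For a closed immersion $i:Z\to X$, write $G_Z=\uG(Z_r,i^!K)$, so that $i_{r*}G_Z=\DD\Z_{Z_r}$. If $Z$ is integral, let $\eta$ be its generic point. We then have $i^!K|_U\simeq\Oo_U[-\mu_K(\eta)]$ on every small enough dense open $U\subset Z$. Such a $U$ is Gorenstein, and we only consider such $U$ when dealing with (E2).

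Assume (2). Then (E1) holds by Lemma~\ref{lm:locdual}. The cone of $[U]:\Z\to\uG(U_r,\Oo_U)$ is constructible and vanishes on $\eta_r$. The set $\eta_r$ is the intersection of the $U'_r$ for $U'\subset U$ dense open. By compactness of the constructible topology, $[U]$ becomes an isomorphism after shrinking $U$. Now~\eqref{eq:closed} gives (E2). For (E3), let $\DD_Z=\RuHom(-,G_Z)$. For any open immersion $j:U\to Z$, biduality gives
\[
Rj_{r*}\Z=\RuHom(\Z_{U_r},\DD_ZG_Z)=\DD_Z(\Z_{U_r}\otimes G_Z),
\]
which is constructible.

Assume (3). By Lemmas~\ref{lm:gen} and~\ref{lm:locdual}, it suffices to show that all $G_Z$ are constructible. We use noetherian induction, and by Mayer--Vietoris we may assume that $Z$ is integral. Choose $U$ as in (E2) and let $\xi\in U_r$. Local duality for $\Z_{Z_r}$ shows that $\uG(U_r,\Oo_U)_\xi$ is quasi-isomorphic to $\Z$, placed in degree $0$. Its $H^0$ is thus an infinite cyclic subgroup of $C(\eta_r\cap\Gen(\xi),\Z)$. This subgroup contains the constant function $1$, which must be a generator. So $[U]$ is an isomorphism, and we have a distinguished triangle on $Z_r$
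\[
G_{Z-U}\to G_Z\to Rj_{r*}\Z[-\mu_K(\eta)]\xrightarrow{+1}.
\]
The outer terms are constructible, by induction and by (E3).
\end{proof}

\subsection{Descent from the completion}

\begin{proposition}\label{prop:descent}
Let $A$ be strictly real. Assume that $c:\wh S\to S$ is surjective and that all costalks $i_y^!\omega_A$ are constructible. Then $f_r^!\omega_A$ is strongly dualizing for every separated morphism of finite type $f:X\to\Spec A$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:gen}~(2), we may assume that $X=\mathbb{P}^N_A$. Put $\omega=f_r^!\omega_A$. We may also assume that all costalks of $\omega$ are constructible. For $N=0$ this is the hypothesis. Once that case is proved, $\omega_A$ is constructible; so is $\omega$ for any $N$, by~\ref{num:six}~(1), and Corollary~\ref{cor:costalk} applies.

Let $\wh f:\wh X\to\Spec\wh A$ be the base change, and write again $c:\wh X_r\to X_r$. This map is surjective, because two ordered extensions of a real closed field embed in a common one. The complex $\wh\omega=\wh f_r^{\,!}\wh G$ is strongly dualizing, by Theorem~\ref{th:A} and~\ref{num:exc}. Let $\wh\DD$ be its duality functor. Passing to right adjoints in proper base change gives $\omega\simeq Rc_*\wh\omega$. Hence $\DD F\simeq Rc_*\wh\DD c^*F$ for $F\in D_c(X_r)$, and the counit is a map
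\[
\theta_F:c^*\DD F\to\wh\DD c^*F
\]
with constructible target.

We prove that $\theta_F$ is an isomorphism on $c^{-1}(x_r)$ for all $x\in X$, by induction on $\dim\Oo_{X,x}$. Let $Q=\Sper\Oo_{X,x}-x_r$. By induction, $\theta_F$ is an isomorphism on $c^{-1}(Q)$. So $(\DD F)|_Q$ is constructible, by Lemma~\ref{lm:descons}. Let $E$ be its extension by zero to $\Sper\Oo_{X,x}$. We have a distinguished triangle
\[
i_x^!E\to i_x^!\DD F\to i_x^*\DD F\xrightarrow{+1}.
\]
The first term is constructible by Corollary~\ref{cor:costalk}. The second is $\RuHom(i_x^*F,i_x^!\omega)$. It is constructible, since both arguments are locally constant with perfect values on the Boolean space $x_r$. Therefore $i_x^*\DD F$ is constructible.

Now let $z\in\wh X$ lie over $x$. The cone of $\theta_F$ is constructible on $z_r$, so its support in $z_r$ is open. Every point of $z_r$ lies in the box of one of the standard affine charts. If the support were non-empty, it would contain an adic point, by Lemma~\ref{lm:dense}. This contradicts Lemma~\ref{lm:adic}, and the induction is complete.

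Thus $\theta_F$ is an isomorphism, and $\DD F$ is constructible by Lemma~\ref{lm:descons}. The map $\theta_F$ is adjoint to the pairing $c^*\DD F\otimes c^*F\to c^*\omega\to\wh\omega$. So $\theta_F$ and $\theta_{\DD F}$ identify the pullback of $F\to\DD\DD F$ with the biduality map of $c^*F$. The latter is an isomorphism and $c$ is surjective, so $\omega$ satisfies biduality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
(1) Suppose that the costalks of $\omega_A$ are locally shifts of $\Z$. By~\ref{num:type}, the stalk of $i_y^!\omega_A$ at $\alpha$ is a complex of sections over subsets of $c^{-1}(\alpha)$. So $c^{-1}(\alpha)$ is non-empty, and Proposition~\ref{prop:descent} applies.

Conversely, let $\omega$ be a dualizing object. The complex $M=R\Gamma_\xi\omega$ is perfect by Corollary~\ref{cor:costalk}. Biduality for $\Z_{\{\xi\}}$ gives $\RHom(M,M)=\Z$. Since $M$ is a finite sum of shifts of cyclic groups, it is a shift of $\Z$. After shifting $\omega$, choose an isomorphism $M\simeq R\Gamma_\xi\omega_A$. As $\omega$ is constructible, local duality for $\omega_A$ lifts it to a morphism $\omega\to\omega_A$. This is an isomorphism, by Lemmas~\ref{lm:locdual}~(2) and~\ref{lm:omegaA}. In particular the costalks of $\omega_A$ are constructible, by Corollary~\ref{cor:costalk}.

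The image of $c$ is closed in the constructible topology. If $c$ were not surjective, there would be a non-empty locally closed constructible set $V$ with $c^*\Z_V=0$. Then $\DD\Z_V=Rc_*\RuHom(c^*\Z_V,\wh G)=0$, contradicting biduality. So Proposition~\ref{prop:descent} applies again.

Finally, let $i$ be the inclusion of the closure of $y$. The complex $i_r^!\omega_A$ is dualizing, and its restriction to $y_r$ is $i_y^!\omega_A$. The latter is therefore locally constant, with perfect values $M'$ such that $\RHom(M',M')=\Z$. So it is locally a shift of $\Z$.

(2) Condition (a) implies (b) by Lemma~\ref{lm:locdual}~(2) and Proposition~\ref{prop:fibres}. If (b) holds, then $\omega_A\simeq\uG(S,K)$, whose costalks are shifts of $\Z$. So (c) follows from part (1) and Theorem~\ref{th:A}. Clearly (c) implies (a).
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Permanence}

The following is the real analogue of Grothendieck's theorem that algebras of finite type over a G-ring are G-rings.

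\begin{corollary}
Let $Y$ be a scheme with a dualizing complex. Assume that $\Oo_\eta$ has acyclic real formal fibres for every closed point $\eta$ of $Y_r$. Then every separated $Y$-scheme $X$ of finite type satisfies \textup{(E1)}.
\end{corollary}
\begin{proof}
The image of $\xi\in X_r$ specializes to a closed point $\eta$ of $Y_r$. So $\xi$ lifts to the real scheme of $X\times_Y\Spec\Oo_\eta$, with the same strict real localization. This scheme is real excellent by Theorems~\ref{th:C} and~\ref{th:B}.
\end{proof}

\subsection{Regular local rings of dimension two}

\subsubsection{}
For $n=2$, the ring below is the henselization of Nagata's regular local ring \cite[Appendix, Example 7]{Nag}. We prove that it is noetherian by flatness, following the method of \cite{HRW}.

Choose $w\in x\R[[x]]$ transcendental over $\R(x)$. Put $z=y+w$ and $t=z^n$, where $n\geq1$. For $g\in\R[y][[x]]$, write $g=g_{<k}+x^kg_{(k)}$ with $g_{<k}$ of degree less than $k$ in $x$. Define
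\[
B_n=\R[x,y,t_{(0)},t_{(1)},t_{(2)},\dots]\subset\R[y][[x]].
\]
Since $t_{(k)}\in\R[y]+xt_{(k+1)}$, we have $B_n=\R[y]\oplus xB_n$. It follows that
\begin{equation}\label{eq:Bn}
B_n/xB_n=\R[y],\qquad B_n\cap x^k\R[y][[x]]=x^kB_n,\qquad B_n[1/x]=\R[x^{\pm1},y,t].
\end{equation}
Here $x,y,t$ are algebraically independent. The second formula for $B_1$ shows that $B_n\subset B_1$. Let $A_n$ be the henselization of $B_n$ at the maximal ideal $(x,y)$.

\begin{lemma}
The ring $A_n$ is a strictly real regular local ring with completion $R=\R[[x,y]]$. The localization of $B_1$ at $(x,y)$ is excellent.
\end{lemma}
\begin{proof}
The localization $V$ of $\R[x,w_{(0)},w_{(1)},\dots]$ at $(x)$ has principal maximal ideal and is $x$-adically separated. So it is a discrete valuation ring of characteristic zero, hence excellent, and its completion is $\R[[x]]$. The localization of $B_1$ is $V[y]_{(x,y)}$. This ring is excellent with completion $R$, so $R$ is flat over $B_1$.

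By~\eqref{eq:Bn}, $B_1[1/x]$ is free over $B_n[1/x]$, and $R/xR$ is flat over $B_n/xB_n$. Since $x$ is a non-zero-divisor in $B_n$ and in $R$, the groups $\operatorname{Tor}^{B_n}_{>0}(R,M)$ vanish when $xM=0$, hence when $M$ is $x$-power torsion. They also vanish when $x$ is invertible on $M$. The kernel and cokernel of $M\to M[1/x]$ are $x$-power torsion, so they vanish for all $M$. Thus $R$ is faithfully flat over $(B_n)_{(x,y)}$. This ring is therefore noetherian, with completion $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:D} (1)]
Let $\pp=zR\cap A_n$. The map $\R[x,y,t]\to R/zR=\R[[x]]$ sends $y$ to $-w$, so its kernel is $(t)$. By~\eqref{eq:Bn}, $(A_n)_\pp$ is a local ind-\'etale extension of $\R[x,y,t]_{(t)}$. It is thus a discrete valuation ring with uniformizer $t$, and its residue field embeds in $\R((x))$. The formal fibre at $\pp$ has the local ring $R_{(z)}/(z^n)$, so $A_n$ is not excellent for $n\geq2$.

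Let $n$ be even. By the Baer--Krull theorem, the fraction field of $A_n$ has an ordering with $t<0$. As $t$ is a square in $R$, the map $\Sper R\to\Sper A_n$ is not surjective. By Theorem~\ref{th:C}~(1), there is no dualizing object.

Let $n$ be odd. By~\eqref{eq:Bn}, the map $h:\Sper B_1\to\Sper B_n$ is a homeomorphism over $\{x=0\}$. It is also one over $\{x\neq0\}$, where it extracts an $n$-th root. Let $\xi\in\Sper B_n$ be the point with support $(x,y)$, so that $\Sper A_n=\Gen(\xi)$. We claim that every specialization $\alpha\rightsquigarrow\zeta$ in $\Gen(\xi)$ lifts to the preimages $\alpha',\zeta'$ under $h$.

Only the case $x(\alpha)\neq0=x(\zeta)$ needs proof. Let $O$ be the convex hull of $\R$ in the real closed field of $\alpha'$. Since $\alpha\rightsquigarrow\xi$, the ring $B_n$ maps into $O$. By~\eqref{eq:Bn}, we have $t-(y+w_{<nk})^n\in x^{nk}B_n$. For odd $n$, the inequality $|a-b|^n\leq2^{n-1}|a^n-b^n|$ holds in every real closed field. It gives $w-w_{<nk}\in x^kO$, and hence $w_{(k)}\in O$. Thus $B_1$ maps into $O$.

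Let $b\in B_1$ be positive at $\zeta'$. Write $b=a+xb_1$ with $a\in\R[y]$ and $b_1\in B_1$, and choose $C\in\R$ with $|b_1(\alpha')|\leq C$. The elements $a\pm Cx$ of $B_n$ are positive at $\zeta$, hence at $\alpha$. So $b(\alpha')>0$, which proves the claim.

Taking $\zeta=\xi$, we see that $h$ restricts to a bijection $\Sper A_1\to\Sper A_n$. A bijective spectral map which reflects specializations is a homeomorphism. The sheaf $\Z$ is strongly dualizing on $\Sper V[y]_{(x,y)}$, by~\ref{num:exc} and Theorem~\ref{th:A}~(1). By~\ref{num:costalk}, it is so on $\Sper A_1$, and hence on $\Sper A_n$. Since $\Z\simeq\uG(\Sper A_n,A_n)$, Theorem~\ref{th:B} shows that $\Spec A_n$ is real excellent.
\end{proof}

\subsection{A curve with infinitely many isolated real points}

\begin{proof}[Proof of Theorem~\ref{th:D} (2)]
For $l\geq1$, let $R_l=\R[u_l,v_l]/(u_l^2+v_l^2-u_l^3)$, the ring of a geometrically integral rational curve. Let $X$ be the spectrum of the localization of $\bigotimes_lR_l$ at the complement of the union of the ideals $(u_l,v_l)$. By Hochster's construction \cite[Proposition 1]{Hoc}, $X$ is noetherian and integral, and its closed points are the $x_l=(u_l,v_l)$. Moreover $\Oo_{X,x_l}$ is the local ring at the origin of $L_l\otimes_\R R_l$, where $L_l$ is the fraction field of $\bigotimes_{j\neq l}R_j$. So $X$ is Gorenstein of dimension one, with excellent local rings.

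The field $L_l$ is purely transcendental over $\R$, so $(x_l)_r$ is non-empty. Outside $(x_l)_r$ we have $u_l=1+(v_l/u_l)^2\geq1$. Hence $(x_l)_r$ is open and closed in $X_r$. Let $\eta$ be the generic point. The set $\eta_r$ is closed and its complement is not quasi-compact, so it is neither constructible nor open. The two terms of the Gersten complex have disjoint supports, and therefore
\[
G=\uG(X_r,\Oo_X)\simeq\Z_{\eta_r}\oplus\bigoplus_l\Z_{(x_l)_r}[-1].
\]
This complex is not constructible. The projection onto its first summand is not multiplication by a locally constant function. So $\Z\to\RuHom(G,G)$ is not an isomorphism, and biduality fails for the constant sheaf.
\end{proof}

\begin{remark}
This scheme satisfies (E1), because its local rings are excellent. So in Theorem~\ref{th:B}, unlike in Theorem~\ref{th:C}, the condition on formal fibres does not suffice by itself.
\end{remark}

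\end{document}
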